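\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ec}{\mathfrak{E}_c}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title[The characterization of $\Q\times\Ec$]{A short self-contained proof of the characterization of $\Q\times\Ec$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hern\'andez-Guti\'errez and Zaragoza characterized the product of the rationals and complete Erd\H{o}s space, both intrinsically and by Lelek functions. We prove their theorem from textbook facts alone. The homeomorphism comes from matching finite clopen partitions, and no uniqueness or extension theorem for Lelek functions is used. The proof also shows that the homeomorphism can be chosen to preserve every layer of the given filtrations.
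\end{abstract}

\maketitle

\section{Introduction}

As in \cite{HZ}, all topologies are separable and metrizable. Complete Erd\H{o}s space \cite{Er} is
\[
\Ec=\{x\in\ell^2: x_i\in S\text{ for all }i\in\omega\},\qquad S=\{0,1,\tfrac12,\tfrac13,\dots\}.
\]
A space is \emph{crowded} if it has no isolated points. We write usc and lsc for upper and lower semicontinuous. For $\varphi\colon X\to[0,\infty)$ let $G_0^\varphi=\{(x,\varphi(x)):\varphi(x)>0\}$. A usc function $\varphi$ on a zero-dimensional space $X$ is a \emph{Lelek function} if $\{\varphi>0\}$ is dense in $X$ and $G_0^\varphi$ is dense in $\{(x,t):0\le t\le\varphi(x)\}$.

The following is the main theorem of \cite{HZ} (Theorem 3.5 there), with the classes $\sigma\mathcal E$ and $\sigma\mathcal L$ written out in (i) and (ii).

\begin{theorem}[Hern\'andez-Guti\'errez and Zaragoza]\label{main}
For a nonempty space $E$ the following are equivalent.
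\begin{enumerate}[label=\textup{(\roman*)}]
\item There are a coarser zero-dimensional topology $\W$ on $E$ such that $E$ has a neighborhood basis of $\W$-closed sets, a neighborhood basis $\beta$ of $E$, and $\W$-closed sets $E_0\subset E_1\subset\cdots$ with union $E$, such that:
\begin{itemize}
\item each $E_n$ is crowded and nowhere dense in $E_{n+1}$;
\item every point of $E$ has a neighborhood that contains no nonempty clopen subset of any $E_n$;
\item $V\cap E_n$ is $\W$-compact for all $V\in\beta$ and all $n$.
\end{itemize}
\item There are a Cantor set $C$, a usc function $\varphi\colon C\to[0,1)$, and closed crowded sets $X_0\subset X_1\subset\cdots$ in $C$ with dense union $X$, such that each $\varphi|X_n$ is a Lelek function, each $G_0^{\varphi|X_n}$ is nowhere dense in $G_0^{\varphi|X_{n+1}}$, and $E\approx G_0^{\varphi|X}$.
\item $E\approx\Q\times\Ec$.
\end{enumerate}
\end{theorem}

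\subsection*{Previous work}
The Lelek fan is unique \cite{Ch,BO}; Kubi\'s and Kwiatkowska \cite{KK} gave a short proof by Fra\"iss\'e theory. Its endpoint set is homeomorphic to $\Ec$ \cite{KOT}. Dijkstra and van Mill characterized $\Ec$ in \cite{DvM1} and Erd\H{o}s space in \cite{DvM2}. Lipham \cite{Li} used Theorem~\ref{main} to identify the $\sigma$-product of $\Ec$.

The only earlier proof of Theorem~\ref{main} that I know is the original one. It rests on four results of the memoir \cite{DvM2}. To pass from (i) to (ii), it builds a special compactification, represents $E$ as a graph \cite[Lemma 4.11]{DvM2}, and converts the resulting function into a Lelek function \cite[Lemma 5.9]{DvM2}. To pass from (ii) to (iii), it applies the Uniqueness Theorem and the Homeomorphism Extension Theorem for Lelek functions \cite[Theorems 6.2 and 6.4]{DvM2} at every node of $\omega^{<\omega}$. This recursion has eleven inductive conditions. Following \cite{vE}, the maps are glued along Knaster--Reichbach covers, and their compositions are controlled by the Inductive Convergence Criterion.

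\subsection*{What is new}
We prove all of Theorem~\ref{main} without any of these tools, and without any characterization of $\Ec$ or of the Lelek fan. Two observations make this possible.

First, call the sets $E_n$, or $G_0^{\varphi|X_n}$, the \emph{layers}. One can match all layers at once, using finite partitions into clopen sets with marked points (Section~\ref{s:unique}). Then no homeomorphism has to be extended, glued or composed. This also gives a conclusion not asserted in \cite{HZ}: \emph{between any two spaces as in \textup{(i)} or \textup{(ii)} with nonempty layers, there is a homeomorphism that maps the $n$th layer onto the $n$th layer for every $n$.}

Second, if the function that represents $E$ as a graph is a sum of Urysohn functions with small supports, then it has the Lelek property automatically (Section~\ref{s:models}). So it needs no conversion, and no compactification is required.

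Approximation by finite partitions is familiar from work on the Lelek fan; see \cite{KK}. The representation by graphs of semicontinuous functions is the topological Kadec theorem of Abry and Dijkstra \cite{AD}, and Urysohn's lemma for two topologies goes back to Kelly \cite{Ke}. We prove what we need of these. We use only the following standard facts without proof.
\begin{itemize}
\item A zero-dimensional space embeds in the Cantor set, and it has a clopen set between any closed set and any open set containing it.
\item A nonempty countable crowded space is homeomorphic to $\Q$.
\item In $\ell^2$, $x^k\to x$ if and only if $x^k\to x$ coordinatewise and $\|x^k\|\to\|x\|$.
\end{itemize}

\section{Models and their uniqueness}\label{s:unique}

For a function $f\colon Z\to\R$, let $Z_f$ be the set $Z$ with the coarsest topology that refines that of $Z$ and makes $f$ continuous. Thus $Z_f$ is homeomorphic to the graph of $f$. In this section topological terms refer to $Z$ unless $Z_f$ is mentioned.

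\begin{definition}
A \emph{model} consists of a zero-dimensional space $Z$, nonempty closed sets $Z_0\subset Z_1\subset\cdots$ with union $Z$, and an lsc function $f\colon Z\to[0,\infty)$, such that for every $n$:
\begin{enumerate}[label=(M\arabic*)]
\item $Z_n\cap\{f\le t\}$ is compact for every $t$;
\item if $U$ is open and $x\in U\cap Z_n$, then $f(U\cap Z_n)$ meets every nonempty open interval $J\subset(f(x),\infty)$;
\item $Z_n$ is nowhere dense in $Z_{n+1}$ in the topology of $Z_f$.
\end{enumerate}
It is a model \emph{of} $E$ if $Z_f\approx E$.
\end{definition}

\begin{theorem}\label{unique}
For any two models $(Z,(Z_n),f)$ and $(Z',(Z'_n),f')$ there is a homeomorphism $h\colon Z\to Z'$ such that $h(Z_n)=Z'_n$ for all $n$ and $f'\circ h-f$ is continuous. In particular, $h\colon Z_f\to Z'_{f'}$ is a homeomorphism.
\end{theorem}

Embed $Z$ and $Z'$ in the Cantor set in $[0,1]$ and use its metric. The following definitions apply to both models. The \emph{level} of a point is $\lambda(x)=\min\{n:x\in Z_n\}$. Since the $Z_n$ are closed, $\lambda$ is lsc. We use (M2) and (M3) only in the following form.
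\begin{itemize}
\item[$(*)$] If $U$ is open, $c\in U$, $n\ge\lambda(c)$, and $J\subset(f(c),\infty)$ is a nonempty open interval, then infinitely many $x\in U$ satisfy $\lambda(x)=n$ and $f(x)\in J$.
\end{itemize}
Indeed, $U\cap Z_n\cap f^{-1}(J)$ is nonempty by (M2). It is open in $Z_n$ in the topology of $Z_f$, so by (M3) it contains a point of level exactly $n$. Disjoint subintervals of $J$ give infinitely many such points.

An \emph{$\eps$-cell} is a clopen set $U$ with a marked point $c\in U$, its \emph{center}, such that $\diam U\le\eps$ and
\[
\lambda(x)\ge\lambda(c),\qquad f(x)>f(c)-\eps\qquad\text{for all }x\in U.
\]

\begin{lemma}\label{cells}
Let $\delta>0$. Every nonempty clopen set $U$ has a finite partition into $\delta$-cells. If $A$ is the set of centers of such a partition, then so is every finite set $B$ with $A\subset B\subset U$.
\end{lemma}

\begin{proof}
After splitting $U$ into finitely many clopen sets, we may assume $\diam U\le\delta$. Choose $z\in U$ with $f(z)<\inf_U f+\delta$, and let $n=\min_U\lambda$. If $n=\lambda(z)$, then $(U,z)$ is a $\delta$-cell. Otherwise choose $c\in U\cap Z_n$ with $f(c)<\inf_{U\cap Z_n}f+\delta$, and a clopen set $P$ with
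\[
U\cap Z_n\subset P\subset (U\setminus\{z\})\cap\{f>f(c)-\delta\}.
\]
This is possible because the left side is closed and lies in the right side, which is open. Then $(P,c)$ is a $\delta$-cell. Repeat with $U\setminus P$ and the same $z$. The least level increases each time, so we finish after removing at most $\lambda(z)$ cells.

To add a center $x$, let $(V,c)$ be the cell containing $x$, where $c\ne x$. Since $\lambda$ and $f$ are lsc, there is a $\delta$-cell $(P,x)$ with $P\subset V\setminus\{c\}$. Replace $(V,c)$ by $(P,x)$ and $(V\setminus P,c)$.
\end{proof}

An \emph{$\eps$-pair} consists of $\eps$-cells $(U,c)$ in $Z$ and $(U',c')$ in $Z'$ with $\lambda(c)=\lambda(c')$. Its \emph{offset} is $f'(c')-f(c)$.

\begin{lemma}\label{refine}
Let $(U,c),(U',c')$ be an $\eps$-pair with offset $d$, and let $\delta>0$. Then $U$ and $U'$ have finite partitions into $\delta$-cells that can be matched bijectively into $\delta$-pairs whose offsets differ from $d$ by less than $\eps$.
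\end{lemma}

\begin{proof}
Call $x\in U$ and $y\in U'$ \emph{partners} if $\lambda(x)=\lambda(y)$ and $|f'(y)-f(x)-d|<\eps$. For $x\in U$ we have
\[
\lambda(x)\ge\lambda(c')\qquad\text{and}\qquad f(x)+d+\eps>f(c)+d=f'(c').
\]
So the open interval of radius $\eps$ about $f(x)+d$ meets $(f'(c'),\infty)$, and $x$ has infinitely many partners by $(*)$. By symmetry, so does every $y\in U'$.

By Lemma~\ref{cells}, partition $U$ and $U'$ into $\delta$-cells, with finite sets of centers $A$ and $A'$. Choose distinct partners in $U'\setminus A'$ for the points of $A$, and distinct partners in $U\setminus A$ for the points of $A'$. Add the chosen points as centers, again by Lemma~\ref{cells}. The centers on the two sides are now matched bijectively as partners.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
Pick $c\in Z_0$, $c'\in Z'_0$ and $\eps_0>\max\{1,f(c),f'(c')\}$. Then $(Z,c),(Z',c')$ is an $\eps_0$-pair. Put $\eps_k=2^{-k}\eps_0$ and apply Lemma~\ref{refine} repeatedly to every pair. At stage $k$ we get finite partitions of $Z$ and $Z'$, matched into $\eps_k$-pairs, and each pair of stage $k+1$ lies inside a pair of stage $k$. For $x\in Z$, let $d_k(x)$ be the offset of the pair of stage $k$ that contains $x$. Each $d_k$ is locally constant and $|d_{k+1}-d_k|<\eps_k$. So $d_k$ converges uniformly to a continuous function $d$.

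Fix $x\in Z$. Let $(U_k,c_k)$ be its cell at stage $k$, and let $(U'_k,c'_k)$ be the matching cell. We have $c_k\to x$, $\lambda(c_k)\le\lambda(x)$ and $f(c_k)<f(x)+\eps_k$. Since $\lambda$ and $f$ are lsc, it follows that
\begin{equation}\label{lim}
\lambda(c_k)\to\lambda(x)\qquad\text{and}\qquad f(c_k)\to f(x).
\end{equation}
Therefore
\begin{equation}\label{lim2}
\lambda(c'_k)\to\lambda(x)\qquad\text{and}\qquad f'(c'_k)=f(c_k)+d_k(x)\to f(x)+d(x).
\end{equation}
In particular both sequences in \eqref{lim2} are bounded, so $(c'_k)$ has a cluster point by (M1). The closed sets $U'_k$ decrease and their diameters tend to $0$, so this point is the only point of $\bigcap_kU'_k$. Call it $h(x)$.

The same construction from $Z'$ to $Z$ gives an inverse of $h$, and $h$ maps every cell onto its matching cell. The cells of all stages form bases of $Z$ and $Z'$, so $h$ is a homeomorphism. Finally, apply \eqref{lim} to the point $h(x)$ of $Z'$ and compare with \eqref{lim2}. This gives $\lambda(h(x))=\lambda(x)$ and $f'(h(x))=f(x)+d(x)$. Hence $h(Z_n)=Z'_n$, and the homeomorphism $(x,t)\mapsto(h(x),t+d(x))$ carries the graph of $f$ onto the graph of $f'$.
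\end{proof}

\section{Conditions (i) and (ii) give models}\label{s:models}

In (i) and (ii) finitely many initial layers may be empty. We discard them and renumber.

\begin{proposition}\label{ext}
A space that satisfies \textup{(ii)} has a model.
\end{proposition}

\begin{proof}
Take $Z=X\cap\{\varphi>0\}$, $Z_n=Z\cap X_n$ and $f=-\log\varphi$ on $Z$. Then $f$ is lsc and $Z_f\approx G_0^{\varphi|X}$. The set $Z_n\cap\{f\le t\}=X_n\cap\{\varphi\ge e^{-t}\}$ is closed in $C$, which gives (M1). The Lelek property of $\varphi|X_n$ gives (M2), and (M3) is assumed in (ii).
\end{proof}

\begin{proposition}\label{int}
A space that satisfies \textup{(i)} has a model, with $Z=(E,\W)$ and $Z_n=E_n$.
\end{proposition}

\begin{proof}
The word ``weakly'' refers to $\W$; other topological terms refer to $E$. Call $B\subset E$ \emph{small} if it is weakly closed, every $B\cap E_n$ is weakly compact, and $B$ contains no nonempty clopen subset of any $E_n$. By (i), every point has a neighborhood basis of small sets. A weakly closed subset of a small set is small.

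The union of two small sets $A,B$ is also small. Indeed, suppose $O\subset A\cup B$ is nonempty and clopen in $E_n$. Since $A$ is small, there is a point $x\in O\setminus A$. Take a weakly clopen set $P\ni x$ that misses $A$. Then $O\cap P\subset B$ is nonempty and clopen in $E_n$, a contradiction.

\smallskip
\emph{Step 1. If $B$ is a small neighborhood of $x$, there is a continuous, weakly usc function $u\colon E\to[0,1]$ with $u(x)=1$ and $\{u>0\}\subset B$.}

Let $\rho$ be a metric for $\W$. Suppose $A\subset O$, with $A$ nonempty and weakly closed and $O$ open. Cover $A$ by the interiors of weakly closed sets $N_1,N_2,\ldots\subset O$, and put
\[
A^*=\bigcup_{j\ge1}\{y\in N_j:\rho(y,A)\le1/j\}.
\]
Then $A\subset\Int A^*\subset A^*\subset O$. Also $A^*$ is weakly closed: it contains $A$, and outside $A$ the union is a weakly locally finite union of weakly closed sets.

Now follow the proof of Urysohn's lemma. Starting with $A_1=\{x\}$ and $A_0=B$, insert weakly closed sets $A_r$, for dyadic $r\in(0,1)$, so that $A_s\subset\Int A_r$ whenever $r<s$. Let $u(y)=\sup(\{0\}\cup\{r:y\in A_r\})$. The sets $\{u\ge t\}=\bigcap_{r<t}A_r$ for $0<t\le 1$ are weakly closed, and the sets $\{u>t\}=\bigcup_{r>t}\Int A_r$ for $0\le t<1$ are open. So $u$ is as required.

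\smallskip
\emph{Step 2. The function $f$.}
The sets $\{u>0\}$ from Step 1 form a base of $E$. Choose $u_1,u_2,\dots$ so that the sets $\{u_j>0\}$ still form a base, let $B_j\supset\{u_j>0\}$ be small, and put
\[
\varphi=\sum_{j\ge1}2^{-j}u_j,\qquad f=-\log\varphi.
\]
Then $0<\varphi\le1$, and $f$ is continuous and weakly lsc. So the topology of $Z_f$ is coarser than that of $E$. Conversely, on $Z_f$ the function $\varphi$ is continuous and every $u_i$ is usc. Hence $2^{-j}u_j=\varphi-\sum_{i\ne j}2^{-i}u_i$ is lsc on $Z_f$, and $\{u_j>0\}$ is open in $Z_f$. Thus $Z_f=E$, and (M3) holds by (i).

The set $\{f\le t\}$ is weakly closed, and it lies in $B_1\cup\dots\cup B_m$ once $2^{-m}<e^{-t}$. So it is small, which gives (M1).

For (M2), let $U$ be weakly clopen, $x\in U\cap E_n$ and $t>f(x)$. If $f$ omitted the value $t$ on $U\cap E_n$, then
\[
U\cap E_n\cap\{f<t\}=U\cap E_n\cap\{f\le t\}
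\]
would be a nonempty clopen subset of $E_n$ inside the small set $\{f\le t\}$. Hence $t\in f(U\cap E_n)$.
\end{proof}

\section{The space $\Q\times\Ec$}

It remains to make a routine check.

\begin{proposition}\label{example}
$\Q\times\Ec$ satisfies \textup{(i)} and \textup{(ii)}.
\end{proposition}

\begin{proof}
Let $F_n\subset2^\omega$ consist of the sequences with at most $n$ ones. It is compact and nowhere dense in $F_{n+1}$. The union of the $F_n$ is countable and crowded, and we identify it with $\Q$. Let $K$ be the Cantor set $S^\omega$. The norm is an lsc function $K\to[0,\infty]$ that is finite exactly on $\Ec$.

For (ii), put
\[
C=2^\omega\times K,\qquad X_n=F_n\times K,\qquad \varphi(q,x)=\frac1{2+\|x\|},
\]
where $1/\infty=0$. Then $\varphi$ is usc, and the $X_n$ are closed and crowded with dense union $X$. By the description of convergence in $\ell^2$, projection is a homeomorphism $G_0^{\varphi|X}\to\Q\times\Ec$. It maps $G_0^{\varphi|X_n}$ onto $F_n\times\Ec$, which is nowhere dense in $F_{n+1}\times\Ec$.

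To check the Lelek property, fix $(q,x)\in X_n$ and $N$. Consider the points $y\in K$ that consist of the first $N$ entries of $x$, then $m$ entries $1/k$, then zeros. The numbers $m/k^2$ are dense in $[0,\infty)$. So the values $\varphi(q,y)$, which are positive, approximate every number in $[0,\varphi(q,x)]$. As $N$ is arbitrary, $\varphi|X_n$ is a Lelek function.

For (i), let $\W$ be the topology inherited from $C$ and let $E_n=F_n\times\Ec$. Let $\beta$ consist of the sets $V\times B$, with $V$ clopen in $\Q$ and $B$ a closed ball of $\Ec$. Such a ball is closed in $K$. So $V\times B$ is $\W$-closed, and it meets $E_n$ in the $\W$-compact set $(V\cap F_n)\times B$. It now suffices to show that $\Ec$ has no nonempty bounded clopen subset. For then each $E_n$ is crowded, and intersecting with the slices $\{q\}\times\Ec$ shows that no $V\times B$ contains a nonempty clopen subset of any $E_n$.

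This last fact is due to Erd\H{o}s \cite{Er}, whose argument we recall. Let $O\subset\Ec$ be nonempty, bounded and open, and pick $x^0\in O$ with finite support. Given $x^{k-1}$, write entries $1/k$, one at a time, after its last nonzero entry. Let $x^k$ be the last point reached before first leaving $O$ (possibly $x^k=x^{k-1}$). Then $x^k\in O$ is within $1/k$ of $\Ec\setminus O$. The $x^k$ are bounded in norm and are truncations of their coordinatewise limit, so they converge to it in $\Ec$. The limit is a boundary point of $O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{example}, (iii) implies (i) and (ii). If $E$ satisfies (i) or (ii), then $E$ and $\Q\times\Ec$ both have models, by Propositions \ref{ext}, \ref{int} and \ref{example}. They are homeomorphic by Theorem~\ref{unique}.
\end{proof}

In Propositions \ref{ext} and \ref{int} the sets $Z_n$ correspond to the given layers. So Theorem~\ref{unique} also proves the layer-preserving statement made in the introduction.

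\end{document}
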